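\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Bol's theorem for webs of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give the local classification of hexagonal $d$-webs of codimension one in $\mathbb C^n$ for all $d>n\ge3$. For $d=n+1$ every such web is glued from webs defined by multi-affine equations. For $d=n+2$ and $d\ge n+4$ it is equivalent to $d$ pencils of hyperplanes. For $d=n+3$ there are, besides the pencils, three explicit families of non-linearizable webs, which generalize Bol's web.
\end{abstract}

\section{Introduction}

A $d$-web on an $n$-dimensional manifold, $d>n\ge2$, consists of $d$ foliations by hypersurfaces, with first integrals any $n$ of which are local coordinates. It is linearizable if some local diffeomorphism takes all its leaves to hyperplanes. A planar 3-web is flat if it is equivalent to three families of parallel lines. A $d$-web is {\it hexagonal} if, on each surface in which the leaves of $n-2$ foliations intersect, any three other foliations cut a flat 3-web.

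The planar hexagonal webs were found by Bol \cite{Bo}, after Mayrhofer and Reidemeister had settled the case $d=4$ (see also \cite{BB,PP}).

\medskip
\noindent{\bf Bol's theorem.} {\it A planar hexagonal $d$-web is equivalent to $d$ pencils of lines, with one exception for $d=5$. The exception, Bol's web, consists of four pencils of lines with vertices in general position and the pencil of conics through these vertices. It is not linearizable.}
\medskip

Hexagonal webs of surfaces in space were also studied by Blaschke's school (see \cite{BB,Bl}), and the notion was later considered in all dimensions (see \cite{Go,AG}). Here even a hexagonal $(n+1)$-web need not be equivalent to families of parallel hyperplanes. Structure equations and special examples are known, but we know of no classification in any dimension $n\ge3$. Bol's web has been generalized in other directions, to webs of curves (see \cite{Pi}) and to webs that are not in general position (see \cite{CL}).

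In this paper we classify hexagonal webs for all $n$ and $d$. The result is summarized in Table \ref{main} and proved in Theorems \ref{T1}, \ref{T2} and \ref{T3}. A polynomial is called multi-affine if its degree in each variable is at most one.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|p{10.3cm}|}
\hline
$d$ & Hexagonal $d$-webs in dimension $n$, with first integrals $x_i$\\
\hline
$n+1$ & One multi-affine equation, or several such equations glued by the rule $f(x_A)=\varphi(g(x_B))$ with arbitrary invertible $\varphi$.\\
\hline
$n+2$ & Pencils of hyperplanes.\\
\hline
$n+3$ & Pencils of hyperplanes, or one of the following types.\\
 & I. ${\rm rank}\,(H+{\rm diag}\,x)=d-2$, with a symmetric $d\times d$ matrix $H$.\\
 & II. $M_0+\sum_{i\ne a,b}x_iM_i$ is proportional to $(1,-x_a)^T(1,-x_b)$, with $2\times2$ matrices $M_i$ of rank one.\\
 & III. $(w_o+\sum_Ax_iw_i)\,w_o\,(w_o+\sum_{A'}x_iw_i)=(1-x_o)w_o$, with traceless $2\times2$ matrices, $w_o^2=1$ and $w_i^2=0$ for $i\ne o$.\\
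\hline
$\ge n+4$ & Pencils of hyperplanes.\\
\hline
\end{tabular}
\caption{Classification of hexagonal webs}\label{main}
\end{table}

Thus, apart from the glued $(n+1)$-webs, hexagonality forces a web to be algebraic. For these algebraic webs, when $n\ge3$, we also prove a uniqueness statement in the spirit of Gronwall's conjecture: the first integrals of the table are unique up to M\"obius transformations. Gronwall's conjecture itself concerns non-flat planar 3-webs and is not treated here.

Agafonov \cite{Ag} used the Schwarzian derivative to compare linearizations of a planar web. We apply it to the correspondences that a web induces between the leaf spaces of its foliations. The proof rests on three facts:
\begin{itemize}
\item a web is hexagonal exactly when these Schwarzians form a cocycle,
\item unless the web is glued, this cocycle comes from projective structures on the leaf spaces,
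\item for $d\ge n+2$ a web with such structures is determined by its 2-jet at one point, so that the classification becomes a problem of linear algebra.
\end{itemize}
Bol's planar theorem is used in the proof. All objects are holomorphic germs.

\section{Projective parameters}

We identify a web with the germ at $0$ of the submanifold $X\subset\mathbb C^d$ parameterized by its first integrals $x_i$, $i\in I$. Its tangent space is
$$
V=\Big\{x:\ \sum x_iw_i=0\Big\},
$$
where the $w_i$ lie in a space $W$ of dimension $d-n$ and any $d-n$ of them are independent. Fixing the coordinates outside a set $J\subset I$, we obtain the {\it slices} $J$, of dimension $|J|-d+n$. We write $V_J$ for the tangent space of the slice through $0$. Slices and subwebs of a hexagonal web are hexagonal.

\begin{definition}
The first integrals $x_i$ are projective parameters if, on each one-dimensional slice, the non-constant ones are M\"obius functions of one another.
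\end{definition}

For $d=n+1$ the web has an equation $F=0$ with non-vanishing partial derivatives $F_i$. We put
$$
\omega_i=F_i\,dx_i,\qquad D_{ij}=F_i^{-1}\partial_i-F_j^{-1}\partial_j .
$$
Then $\sum\omega_i=0$, and $D_{ij}$ is tangent to the slices $\{i,j\}$. Let $\{x_j,x_i\}$ be the Schwarzian derivative of $x_j$ with respect to $x_i$ along these curves.

\begin{lemma}\label{cocycle}
An $(n+1)$-web is hexagonal if and only if there are functions $q_i$ on $X$ such that
\begin{equation}\label{q}
\{x_j,x_i\}\,dx_i^2=q_i\,dx_i^2-q_j\,dx_j^2
\end{equation}
along all slices $\{i,j\}$. They are unique up to $q_i\mapsto q_i+\lambda F_i^2$, where $\lambda$ is any function.
\end{lemma}
{\it Proof:} The functions $s_{ij}=\{x_j,x_i\}/F_i^2$ are skew in $i,j$, and (\ref{q}) reads $s_{ij}=q_i/F_i^2-q_j/F_j^2$. This is solvable if and only if all the sums $s_{ij}+s_{jk}+s_{ki}$ vanish. By the chain rule, their vanishing does not depend on the choice of first integrals. At any point a planar 3-web can be brought to the form $z=x+y+\kappa xy(x-y)+O(4)$. At that point the sum equals $\pm12\kappa$, while the Blaschke curvature $\partial_x\partial_y\log(z_x/z_y)$ equals $4\kappa$. \hfill$\Box$

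\medskip
Under a change $\tilde x_i(x_i)$, the differential $q_i\,dx_i^2$ is replaced by $(q_i-\{\tilde x_i,x_i\})\,dx_i^2$. Hence projective parameters exist if and only if each $q_i$ can be chosen to depend on $x_i$ alone.

\begin{lemma}\label{multi}
The first integrals of a $d$-web are projective parameters if and only if any $n+1$ of them satisfy a non-zero multi-affine equation. A web with projective parameters is hexagonal.
\end{lemma}
{\it Proof:} Let $f(x_1,\dots,x_n)$ be a M\"obius function of each variable. By the invariance of the cross-ratio, $f$ is a rational function of $x_n$ and of three restrictions $f|_{x_n=cst}$. By induction $f$ is rational. By Gauss's lemma its coprime numerator and denominator have degree at most one in each variable. The converse is clear, since the factors of a multi-affine polynomial are multi-affine. The last claim follows from Lemma \ref{cocycle}. \hfill$\Box$

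\section{Hexagonal 4-webs in space}

Let $d=n+1$ and $I=\{0,\dots,n\}$. For four distinct indices put
\begin{equation}\label{a}
a_{ij,kl}=D_{kl}\log\frac{F_i}{F_j}=a_{ik}-a_{il}-a_{jk}+a_{jl},\qquad a_{ik}=\frac{F_{ik}}{F_iF_k}.
\end{equation}
These functions are symmetric in the two pairs and additive in each pair: $a_{ij,kl}+a_{ij,lm}=a_{ij,km}$.

\begin{definition}
A split of $S\subset I$ is a partition $S=A\cup B$, $|A|,|B|\ge2$, such that $a_{ij,kl}\equiv0$ for all $i,j\in A$ and $k,l\in B$. A set $S$ is irreducible if $|S|\ge4$ and $S$ has no split. The web is irreducible if $I$ is.
\end{definition}

\begin{lemma}\label{split}
A partition $I=A\cup B$, $|A|,|B|\ge2$, is a split if and only if the web has an equation $f(x_A)=g(x_B)$. Such a web is hexagonal if and only if the webs $y=f(x_A)$ and $y=g(x_B)$ are.
\end{lemma}
{\it Proof:} For a split, the form $\theta=\sum_A\omega_i=-\sum_B\omega_k$ is proportional both to a form in the variables $x_A$ and to a form in the variables $x_B$. The spans of $dx_A$ and of $dx_B$ meet only in the line of $\theta$, so $\theta\wedge d\theta=0$. A first integral $y$ of $\theta$ is a function of $x_A$ and also of $x_B$. The converse follows from (\ref{a}). Finally, the two-dimensional slices of the web are, up to equivalence, those of the two factors. \hfill$\Box$

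\begin{proposition}\label{four}
An irreducible hexagonal 4-web in $\mathbb C^3$ has projective parameters near a generic point.
\end{proposition}
{\it Proof:} We show that the web is determined by nine numbers, and then realize these numbers by a multi-affine equation.

By hexagonality there are non-vanishing functions $\mu_i$ such that the forms $\mu_i\omega_j$, $j\ne i$, are closed on the leaves $x_i=cst$. So $\mu_iF_j$ depends only on $x_i,x_j$. The same holds for $r_{ij}=\rho_i-\rho_j$, where $\rho_i=\log(\mu_i/F_i)$. The identity $r_{ij}+r_{jk}+r_{ki}=0$ involves three independent variables. It shows that $\partial_ir_{ij}$ is a function of $x_i$ that does not depend on $j$. Hence $\rho_i=\rho+h_i(x_i)$ with a common $\rho$. After multiplying $F$ by $e^{\rho/2}$, each product $F_iF_j$ depends only on $x_i,x_j$. In other words, all the forms $\omega_i\wedge\omega_j$ are closed. This normalization is unique up to a constant factor.

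Put $\tau_\alpha=\omega_0+\omega_\alpha$, $\alpha=1,2,3$, and let $v_\alpha$ be the dual frame. Since the forms $\tau_\alpha\wedge\tau_\beta$ are closed, the matrix expressing the $d\tau_\alpha$ through $\tau_2\wedge\tau_3$, $\tau_3\wedge\tau_1$, $\tau_1\wedge\tau_2$ is symmetric. Since the four forms $\tau_1\pm\tau_2\pm\tau_3$ are integrable, it is diagonal and traceless. Together with the Jacobi identity this gives
$$
[v_2,v_3]=a_1v_1,\qquad a_1+a_2+a_3=0,\qquad v_1a_1=0 .
$$
Here and below the indices $1,2,3$ may be permuted cyclically. We have $D_{01}=v_2+v_3$ and $D_{23}=v_2-v_3$. Applying $[D_{23},D_{01}]=2a_1v_1$ to $x_0$ and $x_1$, we find $a_{01,23}=-2a_1$. So we may assume that $a_1a_2a_3\ne0$ at the base point.

Put $b_1=v_1a_2=-v_1a_3$ and $c_1=v_1b_1$. Applying $[v_1,v_2]=a_3v_3$ to $a_1$ and $a_2$ gives $v_2b_1=-v_1b_2=a_3b_3$. Applying $[v_2,v_3]=a_1v_1$ to $b_1$ then gives
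\begin{equation}\label{ac}
a_1c_1+a_2c_2+a_3c_3=0 .
\end{equation}
The commutators $[v_\beta,v_\alpha]b_\alpha$ express $v_\beta c_\alpha$, $\beta\ne\alpha$, as polynomials in $a,b$. The derivative of (\ref{ac}) along $v_\alpha$ then expresses $a_\alpha v_\alpha c_\alpha$ as a polynomial in $a,b,c$. Thus the values of $a,b,c$ at the base point determine all iterated derivatives of the structure functions there. By Cartan's equivalence theorem they determine the analytic coframe, and hence the web.

Now consider hexagonal equations $F=\sum x_i+O(2)$, normalized so that $\omega_i=dx_i$ at $0$. Use the coordinates $y_\alpha=x_0+x_\alpha$, and let $\sigma_k$ be the elementary symmetric functions of $x_0,\dots,x_3$. Suppose that two such equations differ by $G+O(k+1)$, where $G$ is a form of degree $k\ge2$ equal to $\sum\gamma_\alpha y_\alpha^k+\sum\delta_ix_i^k$ on $\sigma_1=0$. Their normalized coframes differ by $O(k-1)$. By (\ref{a}), their functions $a_1$ differ by
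$$
-\tfrac12(\partial_{y_2}^2-\partial_{y_3}^2)G+O(k-1),
$$
and this operator kills each $x_i^k$. So at the origin:
\begin{itemize}
\item for $k=2$, the value $a_1$ changes by $\gamma_3-\gamma_2$,
\item for $k=3$, $a$ is unchanged and $b$ changes by $3\gamma$,
\item for $k=4$, $a$ and $b$ are unchanged and $c$ changes by $12\gamma$.
\end{itemize}
Take $F$ multi-affine, with quadratic part $F^{(2)}=-\sum k_\alpha y_\alpha(\sigma_1-y_\alpha)$. On $\sigma_1=0$ we have
$$
F^{(2)}=\sum k_\alpha y_\alpha^2,\qquad -3x_0x_1(x_2+x_3)=y_1^3-x_0^3-x_1^3,
$$
$$
12\sigma_4=\sum y_\alpha^4-\sum x_i^4,\qquad \sum x_i^3\partial_iF^{(2)}+3\sigma_2F^{(2)}=-\sum k_\alpha y_\alpha^4 .
$$
By the first three identities we can prescribe $a$ and $b$, and then shift $c$ by any multiple of $(1,1,1)$. Next,
\begin{multline*}
\big(1+\varepsilon(3\sigma_2-\sigma_1^2)\big)\,F(x_0+\varepsilon x_0^3,\dots,x_3+\varepsilon x_3^3)\\
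=F+3\varepsilon\sigma_3+\varepsilon\Big(\sum x_i^3\partial_iF^{(2)}+(3\sigma_2-\sigma_1^2)F^{(2)}\Big)+O(5).
\end{multline*}
The left side has the same $a,b,c$ as $F$. By the fourth identity, replacing $F$ with $F+3\varepsilon\sigma_3$ preserves $a,b$ and shifts $c$ by $12\varepsilon(k_1,k_2,k_3)$. Since $a_1=k_3-k_2\ne0$, these two shifts span the plane (\ref{ac}). So some multi-affine equation has the given values of $a,b,c$. \hfill$\Box$

\medskip
\noindent{\bf Remark.} The coframe $\tau_\alpha$ and the invariants $a_\alpha$ are classical \cite{Bl}. For multi-affine $F$, the fact that $F_iF_j$ depends on only two variables on $F=0$ is familiar from discrete integrable equations \cite{ABS}.

\section{Hexagonal $(n+1)$-webs}

Let the web be hexagonal, $d=n+1$ and $n\ge3$. Choose a solution of (\ref{q}), allowing meromorphic functions, and put
$$
t_{ij,kl}=F_i^{-2}D_{kl}\,q_i-F_j^{-2}D_{kl}\,q_j .
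$$
These functions are additive in each pair of indices and do not depend on the choice of first integrals. The change $q_i\mapsto q_i+\lambda F_i^2$ replaces $t$ by $t+2\lambda a$. We say that $t=0$ on $S$ if all its components with indices in $S$ vanish identically.

\begin{lemma}\label{prop}
For each quadruple $J\subset I$ there is a meromorphic function $\lambda_J$ with $t=\lambda_Ja$ on $J$. If $J$ is irreducible, then on the slices $J$ each function $q_i-\frac12\lambda_JF_i^2$, $i\in J$, depends only on $x_i$.
\end{lemma}
{\it Proof:} Let $J$ be irreducible. By Proposition \ref{four}, near a generic point of a slice $J$ some choice of $\lambda$ makes each $q_i$ a function of $x_i$. For this choice $t=0$ on $J$. Only one choice has the latter property, since $a\ne0$ on $J$.

If $J$ has a split, then by Lemma \ref{split} each slice $J$ has the form $x_0+x_1=\varphi(x_2+x_3)$. On it we can take $q_0=q_1=0$ and $q_2=q_3$ equal to the Schwarzian of $\varphi$. Then both $a$ and $t$ are obtained as in (\ref{a}) from a symmetric matrix whose only off-diagonal entries have the indices $2,3$. Moreover, $t=0$ if $\varphi''\equiv0$. \hfill$\Box$

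\begin{lemma}\label{five}
Suppose that all quadruples in $\{i,j,k,l,m\}$ are irreducible, and write $\lambda_m$ for the factor of the quadruple omitting $m$. Then $\lambda_m=\lambda_k$ or $\lambda_m=\lambda_l$.
\end{lemma}
{\it Proof:} Assume the contrary, and work on a slice $\{i,j,k,l,m\}$ near a generic point. Put $\nu_{ml}=\lambda_m-\lambda_l$ and $q_i^m=q_i-\frac12\lambda_mF_i^2$. The function $q_i^m$ depends only on $x_i,x_m$. Hence $\nu_{ml}F_k^2=2(q_k^l-q_k^m)$ and $\nu_{mk}F_l^2$ are constant along $D_{ij}$. It suffices to prove that $\nu_{ml}/\nu_{mk}$ is constant along $D_{ij}$, since this gives the contradiction $a_{kl,ij}=0$. We may assume that $\lambda_k\ne\lambda_l$.

On a slice $\{i,j,k\}$ we have $\sqrt{\nu_{ml}}\,\omega_i=du_i$, where $u_i$ is a function of $x_i$, and likewise for $j,k$. The sum $u_i+u_j+u_k$ is constant. In these parameters the left side of (\ref{q}) vanishes. So the transformed coefficients $q_i^m(u_i)$ and $q_j^m(u_j)$ are equal, and hence constant. The same holds for $q^l$.

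Now fix a curve $\{i,j\}$. The functions $q_i^k,q_i^l,q_i^m$ define three projective structures $\Pi^k,\Pi^l,\Pi^m$ on it. We have shown that $\Pi^m$ and $\Pi^l$ have constant coefficients in the parameter $u=u_i$, so $\partial_u$ preserves them. Write
$$
\sqrt{\nu_{km}}\,\omega_i=du/P,\qquad \sqrt{\nu_{lk}}\,\omega_i=du/R .
$$
By symmetry, $P\partial_u$ preserves $\Pi^m$ and $R\partial_u$ preserves $\Pi^l$. Thus $P$ and $R$ satisfy equations $y'''+Cy'=0$ with constant $C$, and they extend to entire functions. The identity $\nu_{ml}+\nu_{lk}+\nu_{km}=0$ becomes $(P^2+1)(R^2+1)=1$. So $P$ omits two values. By Picard's theorem $P^2=\nu_{ml}/\nu_{km}$ is constant. \hfill$\Box$

\medskip
The next lemma is a form of results of Gallai \cite{Ga} and of Bandelt and Steel \cite{BS}.

\begin{lemma}\label{gallai}
An irreducible set contains an irreducible quadruple.
\end{lemma}
{\it Proof:} Suppose that it does not. Fix an index $0$ of the set, and colour the edges between the other indices by $c_{ij}=a_{ij}-a_{i0}-a_{j0}$. Since $a_{0j,kl}=c_{jl}-c_{jk}$, no triangle has three colours. We claim that any set of at least two vertices becomes disconnected when the edges of some colour $c$ are deleted. Applied to all the vertices, this divides them into two parts joined only by the colour $c$. A part with at least two elements is then one side of a split, a contradiction.

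To prove the claim, remove a vertex $m$ and take by induction a colour $c$ for the rest. If $m$ is joined to some component only by $c$, we are done. Otherwise all edges at $m$ not coloured $c$ have a single colour $c'$. If no edge at $m$ has the colour $c$, the claim holds with $c'$. In the remaining case one component contains $i,j$ with $c_{mi}=c$ and $c_{mj}=c_{ij}=c'$, and another contains $l$ with $c_{ml}=c'$. The sums over opposite edges of $\{i,j,l,m\}$ are $2c$, $c+c'$ and $2c'$. So this quadruple is irreducible, which was excluded. \hfill$\Box$

\begin{theorem}\label{T1}
An irreducible hexagonal $(n+1)$-web is defined by a multi-affine equation in suitable first integrals, which are unique up to M\"obius transformations. The hexagonal $(n+1)$-webs are exactly those obtained from multi-affine equations by repeated gluing as in Lemma \ref{split}.
\end{theorem}
{\it Proof:} The second claim follows from the first one and Lemmas \ref{multi} and \ref{split}. Let the web be irreducible. Choose an irreducible quadruple $J_0$ and normalize $q$ so that $\lambda_{J_0}=0$. Let $S\supset J_0$ be maximal among the irreducible sets on which $t=0$. We show that $S=I$, enlarging $S$ by one or two indices as in \cite{ER}.

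{\it Step 1.} Let $m\notin S$. By additivity, $t_{mj,kl}=h_k-h_l$ for some $h_k$, $k\in S$. If the $h_k$ were pairwise distinct, then each quadruple of $J_0\cup\{m\}$ containing $m$ would be irreducible and would have a non-zero factor $\lambda$. This contradicts Lemma \ref{five}. If $h_k=h_l\ne h_j$, then $a_{mj,kl}=0$ by Lemma \ref{prop}. So either $h$ is constant, and $t=0$ on $S\cup\{m\}$, or a level set of $h$ is one side of a split of $S\cup\{m\}$.

By maximality, $S\cup\{m\}$ has a split in both cases. Since $S$ is irreducible, one side of this split is $\{m,i\}$ with a unique $i\in S$. We call $m$ a twin of $i$.

{\it Step 2.} Suppose that $S\ne I$, and let $i\in S$ have twins. The set formed by $i$ and its twins is not a side of a split of $I$. Hence there are a twin $m$ of $i$ and a twin $m'$ of some $j\ne i$ with $a_{im,m'j}\ne0$. Since $S$ is irreducible, there are $k,l\in S\setminus\{i,j\}$ with $a_{ij,kl}\ne0$.

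Neither $a_{ij,kl}$ nor $t_{ij,kl}=0$ changes when $i$ is replaced by $m$ or $j$ by $m'$. By Lemma \ref{prop}, $t=0$ on $\{i,m',k,l\}$ and on $\{m,m',k,l\}$. Therefore $t_{im,m'k}=t_{il,m'k}+t_{lm,m'k}=0$. For each $r\in S\setminus\{i\}$ we now have
$$
t_{im,m'r}=t_{im,m'k}=0,\qquad a_{im,m'r}=a_{im,m'j}\ne0,
$$
so $t=0$ on $\{i,m,m',r\}$. It follows that $t_{mk,il}=t_{mk,im'}+t_{mk,m'l}=0$, that is, $h_i=h_l$. As $m$ is a twin of $i$, $h$ is constant on $S\setminus\{i\}$. So $t=0$ on $S\cup\{m\}$, and by symmetry on $S\cup\{m'\}$. Since also $t=0$ on $\{m,m',k,l\}$, additivity gives $t=0$ on $S\cup\{m,m'\}$.

A split of this last set would have a side $\{m,m'\}$, $\{i,m\}$ or $\{j,m'\}$. These are excluded by $a_{mm',kl}\ne0$ and $a_{im,m'j}\ne0$. This contradicts maximality, so $t=0$ on $I$.

{\it Step 3.} Now $\eta_{kl}=F_i^{-2}D_{kl}\,q_i$ does not depend on $i\ne k,l$. So there is a 1-form $\eta$ with $\eta(D_{kl})=\eta_{kl}$. By Lemma \ref{prop} it vanishes on the slices $J_0=\{i,j,k,l\}$. Let $r\notin J_0$. On the slices $\{j,k,r\}$ both $F_i^2\eta=dq_i$ and $F_l^2\eta=dq_l$ are closed, so $d\log(F_i/F_l)\wedge\eta=0$ there. This means that $a_{il,jk}\,\eta_{kr}=a_{il,kr}\,\eta_{jk}=0$. Thus $\eta=0$, and each $q_i$ is a meromorphic function of $x_i$. It has no poles, because $q_i/F_i^2-q_j/F_j^2$ is holomorphic. Hence the web has projective parameters.

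The Schwarzians of a second system of projective parameters have the form $\lambda F_i^2$. If $\lambda\ne0$, the forms $\sqrt\lambda\,\omega_i$ are closed. Then the web has an equation $\sum u_i=0$ near a generic point and is not irreducible. So $\lambda=0$. \hfill$\Box$

\section{Webs formed by pencils of hyperplanes}

From now on $d\ge n+2$. Near $0$ the web has an equation
$$
\sum x_iw_i+Q(x)+O(3)=0 .
$$
We regard $Q$ as a $W$-valued quadratic form on $V$. The pair $(V,Q)$ is the 2-jet of $X$. We call $Q$ {\it linear} if $Q=\sum x_i\mu_iw_i$ with $\mu_i\in V^*$, and {\it trivial} if $Q=\sum c_ix_i^2w_i$. M\"obius changes of the parameters allow us to add any trivial form to $Q$. A common rescaling multiplies $Q$ by a constant.

Let $\ell_i$ be the coordinate functions on $V$. A web of pencils has the projective parameters $x_i=\ell_i/(1+\mu_i(\ell))$, and its form is $Q=\sum x_i\mu_iw_i$. So the 2-jets of pencils are exactly the linear ones. Bol's web also has projective parameters, namely the five cross-ratios of five points on a line.

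\begin{lemma}\label{vanish}
A form on $V$ of degree at most $d-n+1$ that vanishes on all the lines $V_J$ is zero.
\end{lemma}
{\it Proof:} This is clear for $n=1$. For $n\ge2$ the form vanishes, by induction, on the $d$ hyperplanes $x_i=0$. \hfill$\Box$

\begin{lemma}\label{onto}
Let $d=n+2$. The maps
$$
(\mu_i)\mapsto\sum x_i\mu_i\,w_i\in S^2V^*\otimes W,\qquad (\mu_i)\mapsto\sum(x_i\wedge\mu_i)\,w_i\in\Lambda^2V^*\otimes W
$$
are onto. The kernel of the first one consists of the tuples with all $\mu_i$ equal.
\end{lemma}
{\it Proof:} A functional killing the image is a symmetric or skew form $B$ on $V^*$, with values in $W^*$, such that $B(x_i,\cdot)$ kills $w_i$. For $i\ne j$ the covector $B(x_i,x_j)$ kills both $w_i$ and $w_j$, so it is zero. The $x_j$, $j\ne i$, span $V^*$, so $B=0$. The first kernel therefore has dimension $n(n+2)-n(n+1)=n$. \hfill$\Box$

\begin{proposition}\label{jet}
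A hexagonal web with $d\ge n+2$ has projective parameters, unique up to M\"obius transformations. In these parameters $X$ is determined by its 2-jet.
\end{proposition}
{\it Proof:} First let $d=n+2$. Work at any point, and put $[ij]=\det(w_i,w_j)$. The slice $\{i,j,k\}$ has the tangent vector $(x_i,x_j,x_k)=([jk],[ki],[ij])$.

On any four indices, the equations $q_i+\lambda_m[im]^2=0$, $i\ne m$, have only the zero solution. Indeed, in a non-zero solution all $q_i$ and $\lambda_m$ are non-zero. Then the three terms of the Pl\"ucker identity have equal non-zero squares, which is impossible. It follows that equations (\ref{q}), imposed along all slices $\{i,j,m\}$, have at most one solution $(q_i)$. This proves uniqueness.

For $n=2$ existence follows from Bol's theorem. For $n\ge3$, Lemma \ref{cocycle} gives a solution $q_i^m$ of (\ref{q}) for the subweb without $m$. The chain rule on the slice $\{i,j,k\}$ reads
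\begin{equation}\label{chain}
(q_i^k-q_i^j)[jk]^2+(q_j^i-q_j^k)[ki]^2+(q_k^j-q_k^i)[ij]^2=0 .
\end{equation}
We claim that the ten equations (\ref{chain}) on five indices are independent. A dependence is given by skew coefficients $c_{ijk}$ with $\sum_jc_{ijk}[jk]^2=0$ for all $i\ne k$. Fix $i$, write $w_i=(0,1)$ and $w_j=\kappa_j(1,z_j)$ for $j\ne i$, and put $b_{jk}=\kappa_j^2\kappa_k^2c_{ijk}$. This skew $4\times4$ matrix satisfies
$$
\sum_jb_{jk}=0,\qquad \sum_jb_{jk}z_j^2=2z_ku_k,\quad\mbox{where } u_k=\sum_jb_{jk}z_j .
$$
Skew-symmetry gives $\sum u_kz_k^p=0$ for $p=0,1,2,3$, so $u=0$. Then $b$ has rank at most one, so $b=0$. This proves the claim.

Thus on five indices the solutions of (\ref{chain}) form a 10-dimensional space. They are therefore exactly the families $q_i^m=q_i+\lambda_m[im]^2$. By uniqueness on four indices, the $q_i$ do not depend on the chosen five. They solve (\ref{q}) along all one-dimensional slices. On each two-dimensional slice containing $i$, uniqueness and the case $n=2$ show that $q_i$ depends only on $x_i$. Hence this holds on $X$, and projective parameters exist.

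Now let $d>n+2$. Take two $(n+2)$-subwebs that contain $i$ and differ in one index. In their union choose a two-dimensional slice containing $i$ and both exchanged indices. Its planar 5-web has projective parameters by Bol's theorem. By uniqueness for planar 4-webs, both subwebs give the same parameter $x_i$, up to a M\"obius transformation. So the parameters of all $(n+2)$-subwebs agree.

It suffices to prove the last claim for $d=n+2$. Write $X$ as the graph of a map $f$, and parameterize a one-dimensional slice by one of its coordinates. The derivatives $x',x''$ of this curve are determined by $Df$ and $D^2f$, and $2x_j'x_j'''=3(x_j'')^2$. So $D^3f(x',x',x')$ is a fixed function of $Df$ and $D^2f$. By Lemma \ref{vanish} so is $D^3f$. Hence the 2-jet determines the whole Taylor series. \hfill$\Box$

\begin{lemma}\label{lin}
Let $d=n+3$ and $l\ne m$. If $Q$ is linear on all the planes $V_P$ with $l,m\in P$, then $Q$ is linear.
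\end{lemma}
{\it Proof:} By Lemma \ref{onto}, applied modulo $w_m$, we can subtract a linear form and assume that $Q=Rw_m$. By the description of the kernel in that lemma, $R$ is divisible by $x_m$ on each of the given planes. Apply Lemma \ref{vanish} to the hyperplane $x_m=0$, with the coordinates other than $x_l,x_m$. It shows that $R$ is divisible by $x_m$ on $V$. \hfill$\Box$

\begin{theorem}\label{T2}
A hexagonal web with $d=n+2$ or $d\ge n+4$ is equivalent to $d$ pencils of hyperplanes. The same holds for $d=n+3$ if no two-dimensional slice through the base point is a germ of Bol's web. The pencils are unique up to a projective transformation.
\end{theorem}
{\it Proof:} Use projective parameters. For $d=n+2$ the form $Q$ is linear by Lemma \ref{onto}. For $d=n+3$ it is linear by Bol's theorem and Lemma \ref{lin}. In both cases $X$ has the 2-jet of a web of pencils, so it is that web by Proposition \ref{jet}.

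By Lemma \ref{onto} the $\mu_i$ are unique up to adding a common form $\mu$. This corresponds to the projective transformation $\ell\mapsto\ell/(1+\mu(\ell))$, which proves uniqueness.

For $d\ge n+4$ the two-dimensional slices carry at least six foliations, so they are webs of pencils by Bol's theorem. Hence every $(n+3)$-subweb is a web of pencils. By uniqueness, in coordinates where the first $n+2$ foliations are pencils, all the others are pencils too. \hfill$\Box$

\section{Generalizations of Bol's web}

In the rest of the paper $d=n+3$, so $\dim W=3$. We say that a set of indices lies on a conic if the corresponding points $[w_i]$ of the projective plane do. Any five indices lie on a unique conic, and it is smooth. We now define the three types of Table \ref{main} precisely.

\medskip
\noindent{\bf Type I.} Let $I$ lie on a conic. Then $W=S^2\mathbb C^2$ and $w_i=u_i^2$, with pairwise independent $u_i\in\mathbb C^2$. Let $H$ be a symmetric $d\times d$ matrix with image $U=\{y:\sum y_iu_i=0\}$. The web is
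$$
{\rm rank}\,(H+{\rm diag}\,x)=d-2 .
$$
Taking the Schur complement, we obtain an equation $\sum x_iw_i+Q^G+O(3)=0$ with
$$
Q^G=\sum_{i,j}G_{ij}\,x_ix_j\,u_iu_j .
$$
Only the restriction of the symmetric form $G$ to $U$ matters, and this restriction is $-H^{-1}$. Any form on $U$ becomes non-degenerate after adding a suitable diagonal matrix. So, up to trivial forms, every $Q^G$ occurs.

\medskip
\noindent{\bf Type II.} Let the $w_i$ be arbitrary. Choose $a,b\in I$ and a basis $w_a,w_b,g$ of $W$. For $i\ne a,b$ write $w_i=\xi_iw_a+\eta_iw_b+\zeta_ig$, and put
$$
M_i=\begin{pmatrix}\xi_i\eta_i/\zeta_i&\eta_i\\ \xi_i&\zeta_i\end{pmatrix},\qquad
M=\begin{pmatrix}1&0\\0&0\end{pmatrix}+\sum_{i\ne a,b}x_iM_i,\qquad
N=\begin{pmatrix}1&-x_b\\-x_a&x_ax_b\end{pmatrix}.
$$
The web is $M=(1+\tau)N$, where $\tau=\sum_{i\ne a,b}x_i\xi_i\eta_i/\zeta_i$. Its quadratic form is
$$
Q^{ab}=\tau\,(x_aw_a+x_bw_b)-x_ax_b\,g .
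$$

\medskip
\noindent{\bf Type III.} Let $I=A\cup A'\cup\{o\}$ be a partition with $|A|,|A'|\ge3$, where $A\cup A'$ lies on a conic and $o$ does not lie on it. Identify $W$ with the traceless $2\times2$ matrices so that $w_o^2=1$ and $w_i^2=0$ for $i\ne o$. Put $z=\sum_Ax_iw_i$, $Z=w_o+z$ and $Z'=w_o+\sum_{A'}x_iw_i$. The web is
\begin{equation}\label{III}
Zw_oZ'=(1-x_o)w_o .
\end{equation}
This amounts to the three scalar equations $Z'=(1-x_o)w_oZ^{-1}w_o$. Its quadratic form is
$$
Q^A=-zw_oz-x_oz .
$$

\begin{proposition}\label{examples}
The webs of types I, II and III are hexagonal, and the $x_i$ are projective parameters.
\end{proposition}
{\it Proof:} By Lemma \ref{multi} we need, for each pair of coordinates, a non-zero multi-affine equation that involves neither of them.

For type I take the $(l,m)$ cofactor of $H+{\rm diag}\,x$. Its linear part is a non-zero multiple of $\sum_ix_i\det(u_i,u_l)\det(u_i,u_m)$.

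For type II the equation $\det M=0$ omits $a,b$. The equation $(x_a,1)M(\zeta_l,-\xi_l)^T=0$ omits $b,l$, and transposition gives one omitting $a,l$. The vanishing of the $4\times4$ determinant of $M,N,M_l,M_m$ omits $l,m$. All these equations are multi-affine and have non-zero linear parts.

For type III and $l\in A$, $m\in A'$, multiply (\ref{III}) by $w_l$ on the left and by $w_m$ on the right. The result omits $l,m$. It is non-zero because ${\rm tr}(w_lw_ow_m)$ is a non-zero multiple of $\det(w_l,w_o,w_m)$. Next, write (\ref{III}) as $Z^2Z'=(1-x_o)w_oZw_o$, where $Z^2$ is a multi-affine scalar. For $l,m\in A'$ apply $\det(\cdot,w_l,w_m)$ to this equation. For $o$ and $l\in A'$ use $\det(w_oZw_o,Z',w_l)=0$. Both results have non-zero linear parts. The remaining pairs are treated by exchanging $A$ and $A'$. \hfill$\Box$

\section{Classification of hexagonal $(n+3)$-webs}

In this section a slice means a two-dimensional slice through $0$, that is, a set $P$ of five indices. For distinct $l,m,r$, the space $V$ is the direct sum of the lines $V_{\{l,m,r,i\}}$. So a 2-form on $V$ is determined by its restrictions to the slices $\{l,m,r,i,j\}$.

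Let $Q$ be any $W$-valued quadratic form on $V$. By Lemma \ref{onto}, $Q\equiv\sum_{i\ne m}x_i\mu_iw_i$ modulo $w_m$, and $s^m=\sum_{i\ne m}(x_i\wedge\mu_i)w_i$ is well defined modulo $w_m$. Define the 2-forms
$$
\phi_{lm}=\det(w_l,w_m,s^m),\qquad \beta_{lm}=\phi_{lm}+\phi_{ml},\qquad \pi_{lm}=\phi_{lm}-\phi_{ml}.
$$
They depend linearly on $Q$, vanish for trivial $Q$, and commute with restriction to $V_J$ when $l,m\in J$. For linear $Q=\sum x_i\mu_iw_i$ we have
\begin{equation}\label{slin}
\beta_{lm}=0,\qquad \pi_{lm}=2\det(w_l,w_m,s),\qquad s=\sum(x_i\wedge\mu_i)w_i .
\end{equation}
For $Q=Q^G$ put $[ij]=\det(u_i,u_j)$, and normalize $\det(w_l,w_m,w_i)=[lm][mi][il]$. Then
\begin{equation}\label{ssym}
\pi_{lm}=0,\qquad \beta_{lm}=-[lm]^2\,\Omega_G,\qquad \Omega_G=\sum_{i,j}G_{ij}[ij]\,x_i\wedge x_j .
\end{equation}
Indeed, $\Omega_G$ depends only on $G|_U$, so we may assume that the $m$th row of $G$ is zero. The congruence $([jm]u_i-[im]u_j)^2\equiv0$ modulo $w_m$ gives $\mu_i=\sum_jG_{ij}x_j[jm]/[im]$. The Pl\"ucker identity then gives $\phi_{lm}=-\frac12[lm]^2\Omega_G$.

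On a slice all forms $Q$ make up a space of dimension 9. By Lemma \ref{onto}, the linear ones have dimension 8 and the trivial ones dimension 5. By (\ref{ssym}) each $\beta_{lm}$ is a non-zero functional, so its kernel consists of the linear forms. The map $Q\mapsto s$ on linear forms has rank 3, so its kernel consists of the trivial forms. In any dimension, Lemma \ref{lin} now shows that
\begin{equation}\label{crit}
Q\mbox{ is linear as soon as }\beta_{lm}=0\mbox{ for one pair }l\ne m .
\end{equation}

From now on $Q$ is the form of a hexagonal web in projective parameters. We call a slice {\it Bol} if $Q$ is not linear on it, and {\it skew} if $Q$ is linear but not trivial on it. On a skew slice $s$ defines a point of the projective plane. If this point is $[w_a]$, we call $a$ the {\it apex} of the slice.

\begin{lemma}\label{bol}
On a Bol slice $P$ we have $\pi_{lm}=0$ for all $l,m\in P$.
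\end{lemma}
{\it Proof:} By Bol's theorem the slice is a germ of Bol's web. So is a planar web of type I with $\Omega_G\ne0$. That web is of type I at all nearby points. By (\ref{ssym}), $\pi$ vanishes on an open part of Bol's web, and hence everywhere by analytic continuation. \hfill$\Box$

\begin{lemma}\label{conic}
If there are Bol slices but no skew ones, then $I$ lies on a conic and $Q=Q^G$ for some $G$.
\end{lemma}
{\it Proof:} All $\pi_{lm}$ vanish, so $\phi_{lm}$ is symmetric. It is linear in $w_l$, so $\phi_{lm}=C(w_l,w_m)$ for a symmetric form $C$ on $W$ with values in $\Lambda^2V^*$. Since $C\ne0$ and $C(w_m,w_m)=0$, the set $I$ lies on a conic, and $C$ is the equation of this conic times a 2-form.

We now count dimensions. A form with $\phi=0$ is linear and has $s=0$. By Lemma \ref{onto}, the condition $s\equiv0$ modulo $w_m$ leaves $3n$ dimensions for the $\mu_i$, $i\ne m$. Then $s=0$ determines $\mu_m$ up to multiples of $x_m$. As equal $\mu_i$ give zero, the forms with $\phi=0$ have dimension at most $2n+1$. So the forms with $\pi=0$ have dimension at most $\binom n2+2n+1=\binom{n+2}2$.

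This is the dimension of the space of forms $G|_U$, so it remains to see that $Q^G$ determines $G|_U$. Rescale so that $u_i=(1,z_i)$. The form $Q^G$ gives the values of $G$ on the vectors $y_i=x_i(z_i-\theta)$, where $x\in V$ and $\theta\in\mathbb C$. A generic $y\in U$ is of this kind, with $\theta$ a zero of $\sum y_i/(z_i-\theta)$. \hfill$\Box$

\begin{lemma}\label{null}
If $I$ does not lie on a conic, then a form that is trivial on each slice is trivial.
\end{lemma}
{\it Proof:} Let $c_i^P$ be its coefficients on the slice $P$. First take a sextuple $S=\{1,2,3,j,k,l\}$ not on a conic, and write $w_j=\sum_{i=1}^3p_{ji}w_i$, and similarly for $k,l$. Comparing two slices on their common line $\{1,2,3,j\}$, we get
$$
c_i^{S\setminus\{k\}}-c_i^{S\setminus\{l\}}=y_j/p_{ji},\qquad i=1,2,3,
$$
with some number $y_j$. The cyclic sum over $j,k,l$ gives $\sum_jy_j/p_{ji}=0$. The matrix $(1/p_{ji})$ is invertible, since $S$ does not lie on a conic. So $y=0$, and the coefficients of the slices of $S$ agree.

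Now let $J\cup\{k\}$ and $J\cup\{l\}$ be two slices whose union lies on a conic. Choose $r$ off this conic, and compare both with $J\cup\{r\}$. It follows that $c_i^P$ does not depend on $P$. Lemma \ref{vanish} completes the proof. \hfill$\Box$

\begin{lemma}\label{pair}
Fix distinct $l,m,r$, and suppose that $\{l,m,r,a,b\}$ is the only Bol slice containing them. Then:
\begin{enumerate}
\item the Bol slices are exactly those containing both $a$ and $b$,
\item a slice $P$ is skew if and only if it contains exactly one of $a,b$ and $P\cup\{a,b\}$ is not on a conic; its apex is the one of $a,b$ that it contains,
\item if $I$ is not on a conic, then $Q=\kappa Q^{ab}$ up to a trivial form, with $\kappa\ne0$.
\end{enumerate}
\end{lemma}
{\it Proof:} We first check claims 1 and 2 for $Q^{ab}$. On a slice containing $a,b$, it differs from a non-zero multiple of $x_ax_bu_au_b$ by a linear form, so it is not linear by (\ref{ssym}). On a slice containing neither index it is zero. On a slice $J\cup\{a\}$ without $b$ it equals $\tau x_aw_a$, so $s=(x_a\wedge\tau)w_a$. This vanishes exactly when $\tau=0$ on $V_J$, that is, when $\xi_i\eta_i/\zeta_i$ is a linear function of $w_i$ for $i\in J$. The latter means that $J\cup\{a,b\}$ lies on a conic.

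Choose $\kappa\ne0$ so that $Q'=Q-\kappa Q^{ab}$ has $\beta_{lm}=0$. By (\ref{crit}), $Q'$ is linear, which gives claim 1. By Lemma \ref{bol} and (\ref{slin}), the form $s$ of $Q'$ vanishes on all slices containing $a,b$. Hence it is zero, and $Q'$ is trivial on each slice. This gives claim 2, and Lemma \ref{null} gives claim 3. \hfill$\Box$

\medskip
We call a sextuple {\it mixed} if it contains both a Bol slice and a skew slice.

\begin{lemma}\label{mixed}
Lemma \ref{pair} applies to each mixed sextuple. If a web has both Bol and skew slices, then it has a mixed sextuple.
\end{lemma}
{\it Proof:} In a sextuple $S$, a non-zero 2-form on $V_S$ vanishes on at most two slices. Let $S$ be mixed, and choose $l,m$ in a skew slice so that $\pi_{lm}\ne0$ on it. Also $\beta_{lm}\ne0$ on $V_S$ by (\ref{crit}). So among the four slices containing $l,m$, exactly two are skew and two are Bol. If the skew ones omit $a$ and $b$, then Lemma \ref{pair} applies.

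In general, let $P'$ be a skew slice with $\pi_{lm}\ne0$ on it, and let $r$ be a third index of $P'$. By (\ref{crit}) there is a Bol slice $P=\{l,m,r,1,2\}$. We may assume that $P'=\{l,m,r,3,4\}$ has no further index in common with $P$. We may also assume that $Q$ is trivial on $\{l,m,r,i,k\}$ for $i=1,2$ and $k=3,4$, since otherwise that slice forms a mixed sextuple with $P$ or $P'$. By the first sentence of the proof, $\beta_{lm}\ne0$ on $\{l,m,1,2,3\}$ and $\pi_{lm}\ne0$ on $\{l,m,1,3,4\}$. Their union is mixed. \hfill$\Box$

\medskip
Thus a mixed sextuple is not on a conic, and it has a {\it special pair} $\{a,b\}$. Its Bol slices are the four containing this pair. The other two are skew, with apexes $a$ and $b$.

\begin{theorem}\label{T3}
A hexagonal $(n+3)$-web is equivalent either to a web of pencils of hyperplanes, or to a web of type I with $\Omega_G\ne0$, or to a web of type II or III. The webs of these three types are not linearizable.
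\end{theorem}
{\it Proof:} The forms $Q^G$ with $\Omega_G\ne0$ and $Q^{ab}$ are not linear. For $a,b\in A$, the restriction of $Q^A$ to $A'\cup\{o,a,b\}$ is a non-zero multiple of $x_ax_bw_o$ modulo linear forms. So it is not linear either, and Lemma \ref{pair} applies to it. Thus all these webs have a Bol slice and are not linearizable.

By Proposition \ref{jet} it suffices to find $Q$ up to a factor and a trivial form. By Theorem \ref{T2} and Lemmas \ref{conic} and \ref{mixed}, we may assume that there is a mixed sextuple $B_0\cup\{1,2\}$ with special pair $\{1,2\}$. Join $a,b\notin B_0$ by an edge if $Q$ is not linear on $B_0\cup\{a,b\}$. Let $A$ be the connected component of $1$, and put $B=I\setminus A$. Moving along the edges, we see that for each $a\in A$ the slice $B_0\cup\{a\}$ is skew with apex $a$. Each edge $ab$ of $A$ gives a mixed sextuple with special pair $\{a,b\}$.

{\it Step 1. For each edge $ab$ of $A$, Lemma \ref{pair} applies to $B\cup\{a,b\}$.} Take $l,m,r$ in $B_0$. For $k\in B\setminus B_0$ the lemma applies to $B_0\cup\{a,b,k\}$, since $ak$ and $bk$ are not edges. It remains to exclude an edge $kk'$ in $B\setminus B_0$.

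Choose a triple $J\subset B_0$ such that $J\cup\{a,b,k\}$ is not on a conic. This is possible because $B_0\cup\{a,b\}$ is not on a conic. Then $J\cup\{a,k\}$ is skew with apex $a$. Suppose that $kk'$ is an edge. As $Q$ is linear on $B_0\cup\{k\}$ and on $B_0\cup\{k'\}$, the slice $J\cup\{k,k'\}$ is Bol by (\ref{crit}). So $J\cup\{a,k,k'\}$ is mixed, $a$ is in its special pair, and one of its Bol slices omits $a$. This is a contradiction.

If $|A|=2$, the web is therefore of type II. Assume that $|A|\ge3$.

{\it Step 2. Normalization.} Subtract a trivial form so that $Q$ is a multiple of $x_1w_1$ on $V_{B\cup\{1\}}$. By Lemma \ref{onto}, the forms $x_i^2w_i$, $i\in B$, are independent modulo $w_a$ on $V_{B\cup\{a\}}$. So, moving along the edges, we see that these terms never occur in the trivial form of Lemma \ref{pair}. Hence
\begin{equation}\label{gauge}
Q\mbox{ is a multiple of }x_aw_a\mbox{ on }V_{B\cup\{a\}}\mbox{ for all }a\in A .
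\end{equation}

{\it Step 3. Any two elements of $A$ are joined.} Otherwise there is $T=\{a,b,c\}\subset A$ such that $ab,ac$ are edges and $bc$ is not. By (\ref{gauge}), on $B_0\cup\{b,c\}$ we have $Q=x_b\mu_bw_b+x_c\mu_cw_c+x_bx_cg$ for some $g\in W$. This form is linear, so $g$ lies in the span of $w_b,w_c$. Then the values of $s$ lie in this span too, so no slice of $B_0\cup\{b,c\}$ has its apex in $B_0$.

Let $J\subset B_0$ be a triple. The slices $J\cup\{a,b\}$ and $J\cup\{a,c\}$ are Bol, and $J\cup\{b,c\}$ is not. If $T\cup J$ were mixed, its special pair would be $\{a,j\}$ with $j\in J$, and $J\cup\{b,c\}$ would have the apex $j$. So $T\cup J$ is not mixed, and it lies on a conic by Lemma \ref{conic}. This holds for each $J$, so $T\cup B_0$ lies on a conic. But $B_0\cup\{a,b\}$ is mixed, a contradiction.

{\it Step 4. All indices but one lie on a conic.} Let $T\subset A$ and $J\subset B$ be triples. By Steps 1 and 3, the three slices of $T\cup J$ containing $J$ are Bol. So either $T\cup J$ has no skew slice and lies on a conic, or it is mixed with special pair in $J$. The second case occurs for some $J$, as $T\cup B$ is not on a conic. Hence some slice $T\cup\{o,i\}$ is skew with apex $i$.

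For any other $j\in B$, the sextuple $T\cup\{o,i,j\}$ is then mixed with special pair $\{i,j\}$. So $T\cup\{o,j\}$ is skew with apex $j$ for all $j\in B\setminus\{o\}$. Repeating the argument, we find that $T\cup\{i,j\}$ is Bol for all distinct $i,j\in B\setminus\{o\}$. Thus $(T\cup B)\setminus\{o\}$ lies on a conic.

The index $o=o(T)$ does not depend on $T$. Suppose that $T=\{a,b,c\}$ and $T'=\{a,b,r\}$ give $o\ne o'$, and let $i\in B\setminus\{o,o'\}$. The sextuple $\{a,b,c,r,o,i\}$ contains the Bol slice $T'\cup\{o,i\}$ and the skew slice $T\cup\{o,i\}$. Its special pair is $\{r,i\}$, so $\{a,c,r,o,i\}$ is Bol. Hence $o(\{a,c,r\})$ is neither $o$ nor any such $i$. By symmetry it is not $o'$ either, which is absurd.

So $I\setminus\{o\}$ lies on a conic, and $o$ does not lie on it.

{\it Step 5.} Consider the web of type III with $A'=B\setminus\{o\}$. Both $Q$ and $Q^A$ satisfy (\ref{gauge}), and Lemma \ref{pair} applies to both on each set $B\cup\{a,b\}$ with $a,b\in A$. So on $V_{B\cup\{a,b\}}$ we have
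$$
Q=\kappa_{ab}Q^A+c_{ab}\,x_a^2w_a+c_{ba}\,x_b^2w_b,\qquad \kappa_{ab}=\kappa_{ba}\ne0 .
$$
On $V_{B\cup\{a\}}$ the form $Q^A$ equals $-x_ox_aw_a$ modulo $x_a^2w_a$. Hence $\kappa_{ab}$ and $c_{ab}$ do not depend on $b$, that is, $\kappa_{ab}=\kappa$ and $c_{ab}=c_a$. A quadratic form on $V$ is determined by its restrictions to the spaces $V_{B\cup\{a,b\}}$. So $Q=\kappa Q^A+\sum c_ax_a^2w_a$, and the web is of type III. \hfill$\Box$

\medskip
\noindent{\bf Remark 1.} For $n=2$ types I and II give Bol's web. For $n\ge3$ both types are needed: all slices of a generic web of type I are Bol, while the indices of a generic web of type II are not on a conic. Type III exists for $n\ge4$ and differs from both, since its indices are not on a conic and its Bol slices have no common pair.

\medskip
\noindent{\bf Remark 2.} Suppose that an irreducible $n$-dimensional subvariety of $(\mathbb P^1)^d$ projects birationally onto each product of $n$ factors. At a generic point it is a web with projective parameters. So Theorems \ref{T2} and \ref{T3} also list all such varieties with $d\ge n+2$, up to M\"obius transformations of the factors.

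\end{document}
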